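\documentclass{llncs}

\usepackage{times}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{claimx}{Claim}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Minimizing the Height of a Planar Drawing Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The {\em height minimization} problem takes a planar graph $G$ and an integer $h$, and asks whether $G$ has a planar straight-line drawing with all its vertices on $h$ consecutive horizontal grid lines. The problem is fixed-parameter tractable in $h$, but its complexity when $h$ is part of the input has been open. We prove that it is NP-complete, even for maximal planar graphs, and that it stays NP-hard if edges may bend on the grid lines. Both versions are also W[1]-hard with respect to pathwidth, and NP-hard to approximate within an additive error of $\OPT^{1-\varepsilon}$.
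\end{abstract}

\section{Introduction} \label{se:introduction}

Fitting a planar graph into a small part of the integer grid is a founding problem of graph drawing. De Fraysseix, Pach, and Pollack~\cite{fpp90} and Schnyder~\cite{s90} proved that a grid with sides of linear length always suffices for a planar straight-line drawing. Many graphs need far less room, so one would like to find the smallest drawing of a {\em given} graph.

This paper concerns the version in which only one dimension counts. The {\em height minimization} problem asks, for a planar graph $G$ and an integer $h$, whether $G$ has a planar straight-line drawing in which every vertex has its $y$-coordinate in $\{0,\dots,h-1\}$. The width is unrestricted. Dujmovi\'c et al.~\cite{d08} showed that the problem is fixed-parameter tractable in $h$. Polynomial-time algorithms are known for trees~\cite{mar11}, for ordered trees whose edges may bend~\cite{op22}, and for plane $3$-trees~\cite{mnra11}. A constant-factor approximation is known for $2$-connected outerplanar graphs~\cite{b12}. Whether the general problem is NP-hard was left open, see~\cite{bb20,bcemo19}. We know of no earlier hardness result for it, with or without bends.

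We first place the problem among three neighboring lines of work. The last one shares a device with our proof.

{\bf Height and other layered drawings.} Minimizing the {\em area} of a planar straight-line grid drawing is NP-hard~\cite{b14a,kw07}, but this says nothing about drawings of unrestricted width. Heath and Rosenberg~\cite{hr92} proved that it is NP-complete to recognize the graphs having a planar layered drawing in which every edge joins two consecutive layers. Drawings whose edges span a bounded number of layers are studied in~\cite{a26,b24}. Testing planarity is also NP-complete when every vertex of a directed graph comes with an interval of permitted layers~\cite{bbjr21}. These problems constrain individual edges or vertices. Height minimization imposes a single global bound, so every local constraint that a reduction needs has to be produced by the graph itself.

{\bf Height and $st$-orientations.} The closest hardness result we know is due to Sadasivam and Zhang~\cite{sz10}. They proved that it is NP-complete to decide whether a $2$-connected plane graph has an $st$-orientation whose longest directed path has at most a given length. Such an orientation yields a drawing of small height, but the converse fails. A drawing may have horizontal edges, many local minima and maxima, another embedding, and, if bends are allowed, edges that go both up and down. Our proof passes through a weighted version of their problem on triangulations, for which we give a separate reduction, and then removes all of these freedoms.

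{\bf Height and strip planarity.} In the {\em strip planarity} problem of Angelini, Da Lozzo, Di Battista, and Frati~\cite{addf13}, every vertex is assigned to a horizontal strip and every edge has to be $y$-monotone. They solve the problem for plane graphs by inserting graphs into the faces until only a question about upward planarity is left. Two facts make these insertions harmless. First, a path that stays strictly between the heights of its ends, which they then call {\em visible}, is as good as a monotone one. Second, a subgraph can be squeezed horizontally and laid along a monotone path that spans enough strips. Our last reduction uses a similar operation for the opposite purpose. Our insertions are harmless for the drawings we want and destroy all the others, so that every drawing of small height is forced to respect a prescribed assignment to strips.

Our result is that height minimization is NP-complete, even for maximal planar graphs, and that it remains NP-hard for poly-line drawings. Both versions are W[1]-hard with respect to pathwidth, in contrast with their tractability for bounded height, and both are NP-hard to approximate within an additive error of $\OPT^{1-\varepsilon}$. The proof is a chain of reductions. Each step expresses the constraints of the previous one with fewer means, until only the number of grid lines is left.

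Section~\ref{se:preliminaries} fixes the terminology. Section~\ref{se:hardness} contains the reductions and the theorems. Section~\ref{se:conclusions} transfers the results to other drawing styles and lists what remains open.

\section{Preliminaries} \label{se:preliminaries}

A {\em row} is a horizontal line with integer $y$-coordinate. A {\em poly-line drawing on $h$ rows} is a planar drawing in which the edges are polygonal chains and all vertices and bends lie on the rows $0,\dots,h-1$. Edges may run along a row. The drawing is {\em straight-line} if it has no bends. Let $\ph(G)$ and $\sh(G)$ be the smallest $h$ for which $G$ has a poly-line drawing and a straight-line drawing on $h$ rows, respectively. Clearly $\ph(G)\leq \sh(G)$. We write $\pw(G)$ for the pathwidth of $G$.

The {\em top} and the {\em bottom} of a subgraph in a poly-line drawing are the largest and the smallest $y$-coordinate of its points. Both are integers. This gives the following fact, which underlies the classical nested-triangle lower bound~\cite{dlt84} and the trapped vertices of Fulek~\cite{f16}.

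\begin{property} \label{pr:nested}
Suppose that a subgraph $Q$ lies in the open bounded region enclosed by a cycle $C$. Then the top of $Q$ is at least one row below the top of $C$, and the bottom of $Q$ is at least one row above the bottom of $C$.
\end{property}

A path in a drawing is {\em confined} if each of its points, other than its two ends, lies strictly between the heights of the ends. This is the geometric form of the visibility relation of~\cite{addf13}.

A {\em triangulation} is a simple maximal planar graph with at least four vertices. In each of its planar drawings every face is bounded by a $3$-cycle. By Whitney's theorem, any two such drawings differ by a homeomorphism of the sphere obtained by adding a point at infinity. A {\em plane} triangulation has a designated outer face. We need Floater's version of Tutte's theorem.

\begin{property}[Floater~\cite{f03}] \label{pr:floater}
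Map the outer vertices of a plane triangulation $T$ to three non-collinear points. For every inner vertex, choose positive coefficients summing to $1$, one for each neighbor, and require the vertex to lie at the corresponding convex combination of its neighbors. This linear system has a unique solution, and the solution is a planar straight-line drawing of $T$ with the designated outer face.
\end{property}

Our reductions pass through the following two kinds of objects.

\begin{definition}
A {\em table} consists of a non-negative integer $B$ and of non-negative integers $\kappa_{ij}(0)$ and $\kappa_{ij}(1)$, for $1\leq i\leq n$ and $1\leq j\leq m$, all written in unary. It is {\em feasible} if there is a vector $\xi\in\{0,1\}^n$ such that $\sum_{i=1}^n \kappa_{ij}(\xi_i)\leq B$ for every $j$.
\end{definition}

\begin{definition}
A {\em weighted instance} $(T,\omega,s,t)$ consists of a plane triangulation $T$, of a positive integer weight $\omega(e)$ for each edge $e$, written in unary, and of two outer vertices $s$ and $t$. A {\em leveling} is a function $y:V(T)\rightarrow \mathbb{R}$ with $y(s)=0$ such that:
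\begin{itemize}
\item[(L1)] $|y(u)-y(v)|\geq \omega(u,v)$ for every edge $(u,v)$; and
\item[(L2)] every vertex other than $s$ has a neighbor with a smaller value, and every vertex other than $t$ has a neighbor with a larger value.
\end{itemize}
Let $H=\omega(s,t)$. The instance is {\em positive} if it has an integer leveling with $y(t)=H$. It is {\em negative} if every leveling has $y(t)\geq H+1$.
\end{definition}

By (L2), a leveling attains its minimum only at $s$ and its maximum only at $t$.

\section{How To Prove That Height Minimization Is Hard} \label{se:hardness}

We go from tables to weighted instances, and from these to triangulations without weights.

\subsection{From Formulas and Subset Sums to Tables} \label{subse:tables}

\begin{lemma} \label{le:tables}
Deciding whether a table is feasible is NP-hard, and it is W[1]-hard with respect to $m$.
\end{lemma}

\begin{proof}
Take a CNF formula with $n$ variables and $m$ clauses, each on three distinct variables. Let $\kappa_{ij}(b)=1$ if giving the value $b$ to variable $i$ falsifies a literal of clause $j$, and let $\kappa_{ij}(b)=0$ otherwise. With $B=2$, the table is feasible exactly when the formula is satisfiable.

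In {\sc Multidimensional Subset Sum} we are given vectors $\sigma_1,\sigma_2,\dots$ and $\tau$ in $\mathbb{N}^d$, and we ask whether some of the $\sigma_i$ sum to $\tau$. This problem is W[1]-hard with respect to $d$, even if the numbers are written in unary~\cite{gor21}. It asks for a binary vector $\xi$ that satisfies the $2d$ inequalities
\[
\sum_i \xi_i\,\sigma_{ij}\leq \tau_j \qquad\mbox{and}\qquad \sum_i (1-\xi_i)\,\sigma_{ij}\leq \sum_i\sigma_{ij}-\tau_j \qquad (1\leq j\leq d).
\]
We may assume that no right-hand side is negative. Let $B$ be the largest one. Add one more index $i$, whose two costs in each inequality both equal $B$ minus the right-hand side of that inequality. The result is an equivalent table with $m=2d$.
\end{proof}

From now on we assume that $n,m\geq 2$ and that every cost is at most $B+1$. Padding with zeros and lowering larger costs to $B+1$ do not affect feasibility.

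\subsection{From a Table to a Weighted Instance} \label{subse:weighted}

Here each index $i$ becomes a horizontal zigzag, whose two possible phases encode $\xi_i$. Each index $j$ becomes a vertical column that crosses all the zigzags and adds up their costs.

\begin{lemma} \label{le:weighted}
Given a table, one can construct in polynomial time a weighted instance $(T,\omega,s,t)$ with $\pw(T)\leq 5m+1$ that is positive if the table is feasible and negative otherwise.
\end{lemma}

For $1\leq j\leq m$, place a vertex $c_{ij}$ at $(3j,2i)$ for $0\leq i\leq n$, and place vertices $p_{ij}$ at $(3j-1,2i-1)$ and $q_{ij}$ at $(3j+1,2i-1)$ for $1\leq i\leq n$. Join $p_{ij}$ to $q_{ij}$, and join both of them to $c_{i-1,j}$ and to $c_{ij}$. For $j<m$, join $q_{ij}$ to $p_{i,j+1}$. Then identify all the vertices $c_{0j}$ into one vertex $s$, and all the vertices $c_{nj}$ into one vertex $t$. Define a strip assignment $\gamma$ by
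\[
\gamma(c_{ij})=2i \qquad\mbox{and}\qquad \gamma(p_{ij})=\gamma(q_{ij})=2i-1 .
\]
In particular, $\gamma(s)=0$ and $\gamma(t)=2n$.

We complete this plane graph with {\em auxiliary} edges. Its inner faces that are not triangles are the hexagons $(q_{ij},p_{i,j+1},c_{i,j+1},p_{i+1,j+1},q_{i+1,j},c_{ij})$, for $1\leq i<n$ and $1\leq j<m$. In each of them, add the three diagonals incident to $q_{ij}$. The outer face is bounded by a left path $(s,p_{11},c_{11},\dots,p_{n1},t)$ and by a right path $(s,q_{1m},c_{1m},\dots,q_{nm},t)$. Join $s$ to all the other vertices of the left path to which it is not yet adjacent, including $t$. Then do the same for $t$ and the right path.

The result is a plane triangulation $T$ with outer face $(s,q_{1m},t)$. Every auxiliary edge joins two vertices with different values of $\gamma$. Along an edge incident to neither $s$ nor $t$, the value of $\gamma$ changes by at most $2$. Hence the sets formed by $s$, $t$, and three consecutive strips are the bags of a path decomposition, and $\pw(T)\leq 5m+1$.

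Set
\[
A=2B+1,\qquad D=(2n+1)A,\qquad F=2(D+B)+A,\qquad H=nF+B,
\]
and assign the weights as follows:
\[
\begin{array}{l@{\qquad}l}
\omega(p_{ij},q_{ij})=A, & \omega(q_{ij},p_{i,j+1})=B+1,\\[1mm]
\omega(c_{i-1,j},p_{ij})=D+B, & \omega(c_{i-1,j},q_{ij})=D+B,\\[1mm]
\omega(p_{ij},c_{ij})=D+B+\kappa_{ij}(1), & \omega(q_{ij},c_{ij})=D+B+\kappa_{ij}(0).
\end{array}
\]
The edge $(s,t)$ has weight $H$. Every other auxiliary edge $(u,v)$ has weight $D\cdot|\gamma(u)-\gamma(v)|$. Two consequences of these choices are used below:
\begin{gather}
\omega(u,v)\geq D\cdot|\gamma(u)-\gamma(v)| \quad\mbox{for every edge $(u,v)$}, \label{eq:weights}\\
H+1=2nD+2nB+nA+(B+1)\leq 2nD+(2n+1)A=(2n+1)D. \label{eq:total}
\end{gather}

\begin{claimx} \label{cl:feasible}
If the table is feasible, then $(T,\omega,s,t)$ is positive.
\end{claimx}

\begin{proof}
Let $\xi$ be a solution of the table, and let $g_{ij}=\sum_{k=1}^{i}\kappa_{kj}(\xi_k)$, so that $0\leq g_{ij}\leq B$. Set $y(s)=0$, $y(t)=H$, and $y(c_{ij})=iF+g_{ij}$ for $0<i<n$. Call $p_{ij}$ {\em high} and $q_{ij}$ {\em low} if $\xi_i=1$, and the other way around if $\xi_i=0$. Give the low vertex the value $y(c_{i-1,j})+D+B$, and give the high vertex that value plus $A$.

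Condition (L1) holds for $(s,t)$, for $(p_{ij},q_{ij})$, and for the two edges from $c_{i-1,j}$ to $p_{ij}$ and $q_{ij}$. We have $y(c_{ij})\geq y(c_{i-1,j})+F+\kappa_{ij}(\xi_i)$, also when $i=n$. So $c_{ij}$ exceeds the high vertex by at least $D+B+\kappa_{ij}(\xi_i)$, which is the weight of the edge between them. It exceeds the low vertex by at least $D+B+A$, which suffices because every cost is at most $B+1\leq A$. One of $q_{ij}$ and $p_{i,j+1}$ is low and the other is high, so their values differ by at least $A-B=B+1$.

It remains to check the auxiliary edges. The values in strip $2i$ lie in $[iF,\,iF+B]$, and those in strip $2i-1$ lie in $[(i-1)F+D+B,\,iF-D]$. The intervals of consecutive strips are thus separated by a gap of length $D$. This gives (L1) for all auxiliary edges other than $(s,t)$.

Finally, $p_{ij}$ and $q_{ij}$ lie strictly between their neighbors $c_{i-1,j}$ and $c_{ij}$, for all $i$ and $j$. This gives (L2).
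\end{proof}

For the converse, we first show that a leveling with small $y(t)$ has to respect the strips.

\begin{claimx} \label{cl:strips}
If $y$ is a leveling with $y(t)<H+1$, then $\gamma(v)D\leq y(v)<(\gamma(v)+1)D$ for every vertex $v$.
\end{claimx}

\begin{proof}
Start at $v$ and keep moving to a neighbor with a smaller value. By (L2), the walk ends at $s$. By (L1) and~(\ref{eq:weights}), it descends by at least $\gamma(v)D$, which proves the lower bound. An ascending walk to $t$ shows in the same way that $y(t)-y(v)\geq (2n-\gamma(v))D$. Since $y(t)<(2n+1)D$ by~(\ref{eq:total}), the upper bound follows.
\end{proof}

\begin{claimx} \label{cl:infeasible}
If there is a leveling $y$ with $y(t)<H+1$, then the table is feasible.
\end{claimx}

\begin{proof}
By (L1), $p_{ij}$ and $q_{ij}$ have different values. Call the one with the smaller value {\em low} and denote it by $\ell_{ij}$. Call the other one {\em high} and denote it by $u_{ij}$. Let $\xi_{ij}=1$ if $p_{ij}$ is high, and let $\xi_{ij}=0$ otherwise. By Claim~\ref{cl:strips}, the values increase along the path $(c_{i-1,j},\ell_{ij},u_{ij},c_{ij})$. Hence (L1) gives
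\begin{equation} \label{eq:column}
\begin{aligned}
y(\ell_{ij})-y(c_{i-1,j})&\geq D+B,\\
y(u_{ij})-y(\ell_{ij})&\geq A,\\
y(c_{ij})-y(u_{ij})&\geq D+B+\kappa_{ij}(\xi_{ij}).
\end{aligned}
\end{equation}
Summing over $i$, we get $nF+\sum_i\kappa_{ij}(\xi_{ij})\leq y(t)<nF+B+1$. The costs are integers, so $\sum_i\kappa_{ij}(\xi_{ij})\leq B$ for every $j$.

It now suffices to show that $\xi_{ij}$ does not depend on $j$. Let $\mu_i=(i-1)F+D+B$. Summing the inequalities~(\ref{eq:column}) from $s$ up to $\ell_{ij}$ gives $y(\ell_{ij})\geq \mu_i$. Summing them from $u_{ij}$ up to $t$ gives
\[
y(u_{ij})\leq y(t)-(n-i)F-(D+B)<\mu_i+A+B+1.
\]
Together with $y(u_{ij})-y(\ell_{ij})\geq A$, these bounds yield
\[
y(\ell_{ij})\in[\mu_i,\ \mu_i+B+1) \qquad\mbox{and}\qquad y(u_{ij})\in[\mu_i+A,\ \mu_i+A+B+1).
\]
The two intervals do not depend on $j$, and two numbers in the same interval differ by less than $B+1$. As the edge $(q_{ij},p_{i,j+1})$ has weight $B+1$, one of its ends is low and the other is high. Thus $\xi_{ij}=1$ if and only if $q_{ij}$ is low, if and only if $p_{i,j+1}$ is high, if and only if $\xi_{i,j+1}=1$.
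\end{proof}

The graph $T$ has $O(nm)$ vertices, and all weights are $O(n^2(B+1))$. Claims~\ref{cl:feasible} and~\ref{cl:infeasible} therefore prove Lemma~\ref{le:weighted}.

\subsection{From a Weighted Instance to a Triangulation} \label{subse:unweighted}

We now enforce the weights by inserting graphs into the faces of $T$. The parameter $K$ below is needed only for the inapproximability result.

\begin{lemma} \label{le:unweighted}
Given a weighted instance $(T,\omega,s,t)$ with $\omega(s,t)=H$, and an integer $K\geq 1$ written in unary, one can construct in polynomial time a plane triangulation $G$ with $\pw(G)\leq \pw(T)+13$ such that:
\begin{itemize}
\item[(a)] if the instance is positive, then $G$ has a straight-line drawing on $2KH+1$ rows with the designated outer face; and
\item[(b)] if the instance is negative, then $\ph(G)\geq 2K(H+1)+1$.
\end{itemize}
\end{lemma}

Let $h=2K(H+1)$ and $N=4h+2$. A {\em rod} of {\em depth} $r\geq 1$ with {\em poles} $u$ and $v$ is the following plane graph. Start with $N+1$ paths $W_i=(u,z_i,v)$, for $0\leq i\leq N$, drawn next to each other in this order. We call the vertices $z_i$ {\em hinges}. For $1\leq i\leq N$, the $i$-th {\em cell} is the disk bounded by $W_{i-1}$ and $W_i$. Fill each cell as follows.
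\begin{itemize}
\item Insert a vertex, the {\em center}, and join it to $u$, $z_{i-1}$, $v$, and $z_i$ by four internally disjoint paths with $r$ edges each, the {\em spokes}.
\item For $1\leq k<r$, join the four vertices that are $k$ edges away from the outer ends of their spokes into a $4$-cycle, the $k$-th {\em ring}.
\item Add one diagonal to every quadrilateral face that arises.
\end{itemize}
The boundary of the cell counts as ring $0$, and the center counts as ring $r$.

To construct $G$, keep all of $T$ and treat each inner face $f$ of $T$ as follows. For each of the three edges $(u,v)$ of $f$, insert into $f$ a rod of depth $K\omega(u,v)$ with poles $u$ and $v$, so that $(u,z_0,v)$ bounds a face. Then join the last hinges $z_N$ of the three rods into a triangle. The resulting graph $G$ is simple and all its faces are triangles. Its outer face is that of $T$, and every edge of $T$ has at least one rod. The size of $G$ is polynomial.

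To bound the pathwidth, take an optimal path decomposition of $T$. The three vertices of a face $f$ form a clique, so they share a bag. Insert a sequence of copies of this bag right after it, and use them to scan the three rods of $f$ cell by cell and ring by ring. Each copy receives the three last hinges, the two hinges of the current cell, and at most two consecutive rings of positive index. This adds at most $13$ vertices to a bag.

The first claim shows that the rods do no harm to a good leveling. As in~\cite{addf13}, the inserted graphs are squeezed along monotone curves that are already in the drawing.

\begin{claimx} \label{cl:draw}
If the instance is positive, then $G$ has a straight-line drawing on $2KH+1$ rows with the designated outer face.
\end{claimx}

\begin{proof}
Take an integer leveling with value $H$ at $t$, and let $y$ be $2K$ times this leveling. The values of $y$ lie in $\{0,\dots,2KH\}$.

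We first draw $T$ with these $y$-coordinates, using Property~\ref{pr:floater} in the manner of~\cite{kklsss19}. Put the three outer vertices at non-collinear points of the prescribed heights. By (L2), the value of each inner vertex is a convex combination, with positive coefficients, of the values of its neighbors. Apply Property~\ref{pr:floater} with these coefficients. Since the solution is unique, every vertex $v$ of the resulting drawing has height $y(v)$.

Consider an inner face $f$ of $T$, and one of its rods, with poles $u$ and $v$ and depth $r$. The construction of a rod is symmetric in its poles up to the choice of the diagonals, so we may assume $y(u)<y(v)$. By (L1), $y(v)-y(u)\geq 2r$. Hence the row $y(u)+r$ crosses the segment $uv$ at an interior point. Place $z_N$ on this row, inside $f$, and close to that point. Do the same for the other two rods of $f$. If the three last hinges are close enough to their sides, then the three thin triangles $uz_Nv$ have disjoint interiors. Moreover, the three segments between the last hinges lie in $f$ and meet the thin triangles only at these hinges.

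It remains to draw each rod inside its thin triangle. Place $z_0,\dots,z_{N-1}$ on the row $y(u)+r$, in this order, strictly between the segment $uv$ and $z_N$. The $i$-th cell is then the union of the triangles $uz_{i-1}z_i$ and $vz_{i-1}z_i$. Place its center at the midpoint of $z_{i-1}z_i$, and draw each spoke along a straight segment. The spokes from the hinges lie on the row $y(u)+r$. For $1\leq k<r$, put the $k$-th vertex of the spoke from $u$ on the row $y(u)+k$, and the $k$-th vertex of the spoke from $v$ on the row $y(v)-k$. This is possible because $y(u)+k<y(u)+r<y(v)-k$.

The four spokes cut the cell into four triangles. In each of them, the ring edges join the two sides incident to the center in the same order, so they do not cross. The quadrilaterals between them are convex, so either diagonal can be drawn.
\end{proof}

The second claim shows that the rods control every drawing of small height, whatever its outer face and however its edges bend.

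\begin{claimx} \label{cl:rod}
Consider a poly-line drawing of $G$ on $h$ rows, and a rod of depth $r$ with poles $u$ and $v$. Then $|y(u)-y(v)|\geq 2r$, and the rod contains a confined path between $u$ and $v$.
\end{claimx}

\begin{proof}
Assume that $y(u)\leq y(v)$, and let $S$ be the closed slab $y(u)\leq y\leq y(v)$. Call a path $W_i$ {\em bad} if it leaves $S$.

A row above $S$ is the top of at most two of the paths $W_i$. Indeed, suppose that three paths have the same top $M>y(v)$, and choose a point at height $M$ on each of them. Join these three points by straight segments to a new point above the row $M$. The segments do not meet the three paths anywhere else. Thus $u$, $v$, and the new point are each connected to the three chosen points, and we have a planar drawing of $K_{3,3}$, which is impossible. Likewise, a row below $S$ is the bottom of at most two of the paths. It follows that at most $2h$ paths are bad, and that at most $4h$ cells have a bad path on their boundary.

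As $G$ is a triangulation, the $N$ cells correspond to disks with disjoint interiors on the sphere. At most one of them contains the point at infinity. Since $N=4h+2$, some cell $Z$ is a bounded region whose boundary lies in $S$. Then $Z$ lies in $S$, and the interior of $Z$ lies in the interior of $S$.

For $0\leq k<r$, ring $k$ of $Z$ bounds a disk contained in $Z$, and this disk has ring $k+1$ in its interior. Applying Property~\ref{pr:nested} $r$ times, we find that the height of the center is at least $y(u)+r$ and at most $y(v)-r$. So $y(v)-y(u)\geq 2r$. The spokes from $u$ and from $v$ together form a path that runs through the interior of $Z$, and this path is confined.
\end{proof}

\begin{claimx} \label{cl:extract}
If $G$ has a poly-line drawing on $h$ rows, then $(T,\omega,s,t)$ has a leveling whose value at $t$ is less than $H+1$.
\end{claimx}

\begin{proof}
Let $y$ denote height in the given drawing. By Claim~\ref{cl:rod}, every edge $(u,v)$ of $T$ satisfies
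\begin{equation} \label{eq:gap}
|y(u)-y(v)|\geq 2K\omega(u,v)\geq 2K .
\end{equation}
For each edge of $T$, select a confined path in one of its rods. These paths are internally disjoint, so they form a planar drawing $\Gamma$ of $T$ in which every edge is confined.

We show that a vertex $v$ with no lower neighbor in $T$ is the unique lowest vertex of $T$. By~(\ref{eq:gap}), all the neighbors of $v$ are higher than $v$. Hence the edges of $\Gamma$ incident to $v$ lie above $v$, and the points just below $v$ belong to a face $f$ of $\Gamma$ incident to $v$. The boundary of $f$ is a $3$-cycle formed by $v$ and two higher vertices. Its edges are confined, so every point of this boundary other than $v$ is higher than $v$. The set of all points of height at most $y(v)$, with $v$ removed, is connected, avoids the boundary of $f$, and meets $f$. It is therefore contained in $f$, and so it contains no vertex of $T$. Symmetrically, a vertex with no higher neighbor is the unique highest vertex of $T$.

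Reflect the drawing, if necessary, so that $y(s)<y(t)$. By~(\ref{eq:gap}), we have $y(t)-y(s)\geq 2KH$. The rows range from $0$ to $2KH+2K-1$, so $s$ is less than $2K$ above the first row, and $t$ is less than $2K$ below the last row. By~(\ref{eq:gap}) again, $s$ has no lower neighbor and $t$ has no higher neighbor. Hence $s$ is the unique lowest vertex and $t$ is the unique highest vertex. Consequently, every vertex other than $s$ has a lower neighbor, and every vertex other than $t$ has a higher one.

The function $v\mapsto (y(v)-y(s))/(2K)$ is thus a leveling. Its value at $t$ is at most $(h-1)/(2K)<H+1$.
\end{proof}

Claim~\ref{cl:draw} is part (a) of Lemma~\ref{le:unweighted}. By Claim~\ref{cl:extract}, a negative instance gives $\ph(G)>h$, which is part (b).

\subsection{Hardness of Height Minimization} \label{subse:theorems}

Lemmas~\ref{le:weighted} and~\ref{le:unweighted} turn a table and an integer $K$ into a triangulation $G$ of pathwidth at most $5m+14$ such that
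\begin{equation} \label{eq:final}
\begin{array}{ll}
\ph(G)\leq \sh(G)\leq 2KH+1 & \quad\mbox{if the table is feasible, and}\\[1mm]
\sh(G)\geq \ph(G)\geq 2KH+2K+1 & \quad\mbox{otherwise.}
\end{array}
\end{equation}
Our main result follows.

\begin{theorem} \label{th:main}
Given a planar graph $G$ and an integer $h$, it is NP-complete to decide whether $\sh(G)\leq h$, and it is NP-hard to decide whether $\ph(G)\leq h$. Both statements hold even if $G$ is a triangulation, and whether or not its outer face is prescribed.
\end{theorem}

\begin{proof}
Hardness follows from Lemma~\ref{le:tables} and from~(\ref{eq:final}) with $K=1$. The upper bound in~(\ref{eq:final}) is attained with the designated outer face, while the lower bound holds for every outer face.

For membership in NP, we may assume that $h$ is less than the number of vertices, as otherwise a drawing exists~\cite{s90}. Consider a straight-line drawing on $h$ rows. For each row, record the left-to-right order of the vertices on it and of the edges that cross it. Any straight-line drawing with the same $y$-coordinates and the same orders is planar and has the same embedding. Indeed, two edges cross between consecutive rows only if their orders on these rows are opposite, and the ends of a horizontal edge are consecutive on their row. Once the $y$-coordinates are fixed, the orders are expressed by polynomially many strict linear inequalities in the $x$-coordinates, with rational coefficients of polynomial size. Such a system, if solvable, has a rational solution of polynomial size. This solution is a certificate.
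\end{proof}

The same construction gives two further limits on algorithms.

\begin{theorem} \label{th:further}
The following statements hold for both $\sh$ and $\ph$, even on triangulations.
\begin{itemize}
\item[(i)] Deciding whether the height is at most a given number is W[1]-hard with respect to pathwidth, and hence with respect to treewidth.
\item[(ii)] For every fixed $0<\varepsilon<1$, it is NP-hard to compute a number between $\OPT$ and $\OPT+\OPT^{1-\varepsilon}$, where $\OPT$ is the minimum height.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (i) follows from the second part of Lemma~\ref{le:tables}, from~(\ref{eq:final}) with $K=1$, and from $\pw(G)\leq 5m+14$.

For (ii), let $K=(3H)^{\lceil 1/\varepsilon\rceil}$, which is polynomial in the size of the table. If the table is feasible, then $\OPT\leq 3KH$, and so $\OPT^{1-\varepsilon}\leq 3H\cdot K^{1-\varepsilon}\leq K$. The computed number is then at most $2KH+K+1$. If the table is not feasible, then the computed number is at least $2KH+2K+1$. Hence it decides feasibility.
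\end{proof}

\section{Conclusions} \label{se:conclusions}

We have shown that finding a planar straight-line drawing with the fewest rows is NP-hard, already for triangulations, and that allowing bends does not help.

The hardness results extend to every measure that lies between $\ph(G)$ and $\sh(G)$, since~(\ref{eq:final}) bounds such a measure from both sides. Straight-line drawings with integer $x$-coordinates are one example, as the rational solution in the proof of Theorem~\ref{th:main} can be scaled horizontally. Flat visibility representations are another, since Biedl~\cite{b14b} proved that they can be converted to and from straight-line drawings without changing the height.

A third example is the smallest number of parallel lines, at arbitrary distances, that cover the vertices of a planar straight-line drawing. This number is at most $\sh(G)$. To see that it is at least $\ph(G)$, rotate the drawing so that the lines are horizontal, and rescale each slab between two consecutive lines to height $1$. The result is a poly-line drawing on the same number of rows.

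The main question left open concerns {\em homotopy height}, which gives a lower bound on the height of a drawing~\cite{bcemo19}, and whose decision problem is in NP~\cite{cmo18}. Our reduction does not reach it, because a rod relies on each pole lying on a single row however many neighbors it has. The rods also create vertices of large degree, so the complexity of height minimization for graphs of bounded degree remains open. Finally, Theorem~\ref{th:further} does not exclude a polynomial-time approximation scheme. Does one exist?

\begin{thebibliography}{99}

\bibitem{a26} P. Angelini, S. Cornelsen, G. Da Lozzo, F. Frati, P. Kindermann, I. Rutter, J. Zink. Upward-planar drawings with bounded span. arXiv:2605.00603, 2026.

\bibitem{addf13} P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati. Strip planarity testing of embedded planar graphs. arXiv:1309.0683, 2013.

\bibitem{bbjr21} L. Barth, G. Br\"uckner, P. Jungeblut, M. Radermacher. Multilevel planarity. {\em J. Graph Algorithms Appl.} 25, 2021.

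\bibitem{b24} M. Bekos, G. Da Lozzo, F. Frati, S. Gupta, P. Kindermann, G. Liotta, I. Rutter, I. G. Tollis. Weakly leveled planarity with bounded span. In {\em Graph Drawing}, 2024.

\bibitem{b12} T. Biedl. A 4-approximation for the height of drawing 2-connected outer-planar graphs. In {\em WAOA}, 2012.

\bibitem{b14a} T. Biedl. On area-optimal planar graph drawings. In {\em ICALP}, 2014.

\bibitem{b14b} T. Biedl. Height-preserving transformations of planar graph drawings. In {\em Graph Drawing}, 2014.

\bibitem{bb20} T. Biedl, J. Batzill. Order-preserving drawings of trees with approximately optimal height (and small width). {\em J. Graph Algorithms Appl.} 24, 2020.

\bibitem{bcemo19} T. Biedl, E. W. Chambers, D. Eppstein, A. de Mesmay, T. Ophelders. Homotopy height, grid-major height and graph-drawing height. In {\em Graph Drawing}, 2019.

\bibitem{cmo18} E. W. Chambers, A. de Mesmay, T. Ophelders. On the complexity of optimal homotopies. In {\em SODA}, 2018.

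\bibitem{dlt84} D. Dolev, F. T. Leighton, H. Trickey. Planar embedding of planar graphs. {\em Advances in Computing Research} 2, 1984.

\bibitem{d08} V. Dujmovi\'c et al. On the parameterized complexity of layered graph drawing. {\em Algorithmica} 52, 2008.

\bibitem{f03} M. S. Floater. One-to-one piecewise linear mappings over triangulations. {\em Math. Comp.} 72, 2003.

\bibitem{fpp90} H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. {\em Combinatorica} 10, 1990.

\bibitem{f16} R. Fulek. Bounded embeddings of graphs in the plane. arXiv:1610.07144, 2016.

\bibitem{gor21} R. Ganian, S. Ordyniak, M. S. Ramanujan. On structural parameterizations of the edge disjoint paths problem. {\em Algorithmica} 83, 2021.

\bibitem{hr92} L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. {\em SIAM J. Comput.} 21, 1992.

\bibitem{kklsss19} L. Kleist, B. Klemz, A. Lubiw, L. Schlipf, F. Staals, D. Strash. Convexity-increasing morphs of planar graphs. {\em Comput. Geom.} 84, 2019.

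\bibitem{kw07} M. Krug, D. Wagner. Minimizing the area for planar straight-line grid drawings. In {\em Graph Drawing}, 2007.

\bibitem{mar11} D. Mondal, M. J. Alam, M. S. Rahman. Minimum-layer drawings of trees. In {\em WALCOM}, 2011.

\bibitem{mnra11} D. Mondal, R. I. Nishat, M. S. Rahman, M. J. Alam. Minimum-area drawings of plane 3-trees. {\em J. Graph Algorithms Appl.} 15, 2011.

\bibitem{op22} T. Ophelders, S. Parsa. Minimum height drawings of ordered trees in polynomial time: homotopy height of tree duals. In {\em SoCG}, 2022.

\bibitem{sz10} S. Sadasivam, H. Zhang. NP-completeness of $st$-orientations for plane graphs. {\em Theoret. Comput. Sci.} 411, 2010.

\bibitem{s90} W. Schnyder. Embedding planar graphs on the grid. In {\em SODA}, 1990.

\end{thebibliography}

\end{document}
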